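\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ord}{\operatorname{ord}}

\title{Parametrizing special negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez Anaya, Gonz\'alez and Karu found an infinite family of weighted projective planes whose blowups at a general point are Mori Dream Spaces and contain special negative curves of unbounded deficiency. We give a short, self-contained proof of their theorem. The negative curve with vanishing order $(K-3)(K-1)^2$ is obtained as the image of a plane curve of degree $K-1$, and its class is read off from pole orders at a single point.

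The same plane curve gives the geometric genus of the special curves, which was left open. We also recover the non-special family of the same authors from a parametrization by Chebyshev polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and has characteristic zero.

A rational triangle $\Delta$ defines a toric surface $X_\Delta$ with torus $T$. Let
\[ X=\Bl_e X_\Delta \]
be its blowup at $e=(1,1)\in T$, with exceptional curve $E$. An irreducible curve $C\neq E$ in $X$ is called \emph{negative} if $C\cdot C\leq 0$. When the inequality is strict, $X$ has no other negative curve. Cutkosky's criterion \cite{Cutkosky} (see also \cite[Lemma~2.1]{GGK1}) says that $X$ is a Mori Dream Space (MDS) exactly when it contains a negative curve and a second curve disjoint from it.

We say that $C$ is \emph{supported in $\Delta$, with vanishing order $m$}, if its equation in $T$ has Newton polygon inside $\Delta$ and multiplicity $m$ at $e$. Linear algebra produces a nonzero polynomial of multiplicity at least $m$ as soon as $\Delta$ has $\binom{m+1}{2}+1$ lattice points. If $\Delta$ has fewer, then $C$ is called \emph{special}, and the number of missing points is its \emph{deficiency}.

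In \cite{Geography}, Gonz\'alez Anaya, Gonz\'alez and Karu constructed the two families of negative curves in Table~\ref{tab}. The triangles have a horizontal base, left slope $s$ and right slope $t$. We reprove both results by parametrizing the curves instead of finding their equations. A curve given in this way is automatically irreducible.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
Family & $m$ & $s$ & $t$ & Parametrized by\\
\hline\hline
Special & $(K-3)(K-1)^2$ & $\frac{K(K-2)}{(K-1)(K-2)-1}$ & $K-\frac{1}{(K-2)^2}$ & the curve \eqref{eq-curve}\\
Non-special & $\lceil K^2-\frac72K+2\rceil$ & $\frac{2K-3}{2K-5}$ & $K-\frac12$ & $\PP^1$\\
\hline
\end{tabular}
\medskip
\caption{The two families, indexed by $K\geq 4$.}
\label{tab}
\end{table}

\subsection{Special negative curves}

Kurano and Matsuoka \cite{KM} found the first two special curves by computer, one of them in the blowup of $\PP(8,15,43)$. Our main subject is \cite[Theorem~5.1]{Geography}, which extends this example to an infinite family of MDS. It is restated as Theorem~\ref{thm-special} below.

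The proof in \cite{Geography}, which is the only one we know of, starts from two polynomials $\xi^{int}_{2,K}$ and $\xi^{int}_{1,K-1}$ in the recursive families of \cite{GGK3}. The equation of $C$ is a difference of powers of these, divided by $x(1-y)$. Information about their coefficients is used to prove irreducibility and to find the five vertices of the Newton polygon, and Pick's theorem then gives the deficiency. The MDS property comes from comparing $\Delta$ with neighbouring triangles in a parameter space.

Here we start from the plane curve
\begin{equation}\label{eq-curve}
u^n-u+v+1=\frac{u^n-v^n}{u-v},\qquad n=K-1,
\end{equation}
and map it to the torus. The equation of $C$ never appears, only one edge of its Newton polygon is computed, and no result of \cite{GGK3} or \cite{Geography} is used. Apart from basic facts about curves and toric surfaces, the only result we quote is Cutkosky's criterion.

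The argument owes two things to \cite{Geography}. The curve \eqref{eq-curve} was found by studying the equation given there, which forces $\xi^{int}_{1,K-1}$ to be a $(K-2)$-th power in the function field of $C$. The function $z$ below is such a root. Also, the curve that we show to be disjoint from $C$ is the one defined by $\xi^{int}_{1,K-1}$, as in \cite[Section~6]{Geography}. Its closed formula \eqref{eq-f} comes from the two recursions in \cite[Proposition~3.1]{GGK1}, which go back to Kurano and Nishida \cite{KN}.

\subsection{The genus}

Kurano \cite{Kurano} raised the problem of whether the negative curve in $\Bl_e\PP(a,b,c)$ is always rational. In \cite{Geography} the special curves are found to have arithmetic genus $\frac{(K-1)(K-4)}{2}$ on a suitable model, and their geometric genus is left open for $K\geq 5$. We show in Section~\ref{sec-genus} that the two numbers agree. For instance, the negative curve in $\Bl_e\PP(15,44,349)$ has genus $2$.

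\subsection{Non-special negative curves}

The second family, \cite[Theorem~4.1]{Geography}, was obtained by counting lattice points and then proving irreducibility, with separate arguments for even and odd $K$. Section~\ref{sec-nonspecial} gives one parametrization for all $K$. The idea of constructing negative curves by parametrization is due, as far as we know, to Laface and Ugaglia \cite[Section~2]{LU}, who applied it to other families of rational curves.

Sections~\ref{sec-genus} and~\ref{sec-nonspecial} are not needed for Theorem~\ref{thm-special}.

\section{Triangles and parametrized curves}

We recall some toric geometry. If the primitive inner normals $\nu_1,\nu_2,\nu_3$ of $\Delta$ generate $\ZZ^2$ and satisfy $a\nu_1+b\nu_2+c\nu_3=0$, then $X_\Delta\cong\PP(a,b,c)$. The closure in $X_\Delta$ of a curve in $T$ has the class of the smallest triangle parallel to $\Delta$ that contains its Newton polygon. If $H,H'$ are the pullbacks to $X$ of the classes of parallel triangles $\Delta,\Delta'$, then
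\begin{equation}\label{eq-product}
(H-mE)\cdot(H'-m'E)=\operatorname{height}(\Delta)\operatorname{base}(\Delta')-mm'.
\end{equation}

Let $x,y$ be nonconstant rational functions on a smooth irreducible projective curve $\Gamma$. Let $C^\circ\subset T$ be the closure of the image of $(x,y)$, and let $\delta$ be the degree of $\Gamma$ over $C^\circ$. For $P\in\Gamma$ put
\[ \nu(P)=(\ord_Px,\ \ord_Py). \]
It is well known that these vectors determine the Newton polygon of $C^\circ$. See \cite[Theorem~1.1]{DS} for $\Gamma=\PP^1$, where the result is credited to Dickenstein, Feichtner, Sturmfels and Tevelev.

\begin{lemma}\label{lem-newton}
Let $\nu\in\ZZ^2$ be primitive, and let $\ell$ be the lattice length of the edge of the Newton polygon of $C^\circ$ with inner normal $\nu$, with $\ell=0$ if there is no such edge. Then the vectors $\nu(P)$ on the ray of $\nu$ add up to $\delta\ell\nu$.
\end{lemma}

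\begin{proof}
After a monomial change of coordinates, $\nu=(1,0)$. Choose the equation $\xi\in k[x,y^{\pm1}]$ of $C^\circ$ so that $x$ does not divide it. In $\mathbb{A}^1\times k^*$ the curves $\xi=0$ and $x=0$ meet at the $\ell$ nonzero roots of $\xi(0,y)$, counted with multiplicity. The points of $\Gamma$ above these are the $P$ with $\ord_Px>0$ and $\ord_Py=0$. By the projection formula, their orders $\ord_Px$ add up to $\delta\ell$.
\end{proof}

When $\delta=1$, the points of $\Gamma$ above $e$ are the branches of $C^\circ$ at $e$. The multiplicity of $C^\circ$ at $e$ is then the degree of the divisor cut out on $\Gamma$ by the ideal of $e$.

\section{Special negative curves}

\begin{theorem}[{\cite[Theorem~5.1]{Geography}}]\label{thm-special}
For an integer $K\geq4$ put $N=K-2$, $M=N^2-1$, $m=N(M+N)-1$ and
\[ (a,b,c)=\bigl(KN,\ KN^2-1,\ KMN^2-(M+N)\bigr). \]
The triangle $\Delta$ with vertices
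\[ \Bigl(-\frac{K-1}{KN},0\Bigr),\qquad (MN-1,0),\qquad (m,b) \]
has left slope $\frac{KN}{M+N}$ and defines $\PP(a,b,c)$. The blowup $X=\Bl_e\PP(a,b,c)$ is a MDS. Its negative curve $C$ is supported in $\Delta$, has vanishing order $m$, and is special of deficiency $\frac{(K-2)(K-3)}{2}$.
\end{theorem}

We abbreviate $n=N+1$ and $L=M+N=Nn-1$. Then
\begin{gather*}
a=n^2-1=L+n,\qquad b=nL=Na-1,\qquad m=nM=NL-1=b-Nn,\\
c=aMN-L=bL-aN^2.
\end{gather*}
Since $mL=Mb=c+N$, we also have
\begin{equation}\label{eq-m}
m(m+1)=N(c+N).
\end{equation}
The base of $\Delta$ has length $m-N^2+\frac na=\frac ca$. Its right edge is the vector $(N^2,b)$, so its left edge is $\frac ba(L,a)$. The inner normals are therefore
\[ (-b,N^2),\qquad (a,-L),\qquad (0,1). \]
They are primitive and generate $\ZZ^2$, because $Na-nL=Na-b=1$. They satisfy the relation with coefficients $a,b,c$, so $X_\Delta\cong\PP(a,b,c)$.

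We first construct $C$, then find a curve disjoint from it, and finally count the lattice points of $\Delta$.

\subsection{The negative curve}

Write $h(u,v)=u^N+u^{N-1}v+\dots+v^N$ for the right hand side of \eqref{eq-curve}. The projective closure of \eqref{eq-curve} has degree $n$ and a single point $\infty$ on the line at infinity. In the coordinates $p=u/v$, $q=1/v$ centred at this point, its equation is
\[ p^n=q\,\bigl(h(p,1)+(p-1)q^{N-1}-q^N\bigr). \]
The last factor equals $1$ at the origin, so $\infty$ is a smooth point with local parameter $p$. Every component passes through $\infty$, hence the curve is irreducible. Let $\Gamma$ be its normalization. Call a function on $\Gamma$ \emph{regular} if it has no pole other than $\infty$, and write $\deg$ for the pole order at $\infty$. Then $u$ and $v$ are regular, with $\deg v=n$ and $\deg u=N$.

Define on $\Gamma$
\[ w=u-v-u^n,\qquad x=-\frac{w^n}{v},\qquad z=\frac{1-x}{u-w},\qquad y=\frac{1-uz}{x}. \]
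The last two definitions amount to
\begin{equation}\label{eq-ideal}
1-xy=uz,\qquad x(1-y)=wz.
\end{equation}
We compute in turn
\begin{equation}\label{eq-degrees}
\deg w=Nn,\quad \deg x=Nn^2-n=b,\quad \deg z=b-Nn=m,\quad \deg y=N+m-b=-N^2.
\end{equation}

\begin{lemma}\label{lem-regular}
The functions $x$, $z$ and $x^Ly^a$ are regular, and $u,w$ have no common zero.
\end{lemma}

\begin{proof}
Equation \eqref{eq-curve} says that $1-w=h(u,v)$. Multiplying it by $u-v$ gives
\begin{equation}\label{eq-w}
w(1-u+v)+v^n=0.
\end{equation}
Thus $w=0$ implies $v=0$. Conversely, when $v=0$, equation \eqref{eq-curve} reads $(u-1)(u^N-1)=0$, so $u^N=1$ and $w=0$. Hence $v$ and $w$ vanish at the same points, and $u$ is nonzero there.

The zeros of $v$ have order at most $\deg v=n$, so $x=-w^n/v$ is regular. Next,
\[ v(1-x)=(u-w)-(u^n-w^n),\qquad\text{so}\qquad z=\frac{1-x}{u-w}=\frac{1-h(u,w)}{v}. \]
The two denominators have no common zero, so $z$ is regular. Finally, \eqref{eq-ideal} and \eqref{eq-w} show that
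\[ x^L(1-y)^a=\frac{(wz)^a}{x^n}=\frac{(-v)^nz^a}{w}=\pm(1-u+v)z^a \]
is regular. Since $y$ and $1-y$ have the same poles, with the same orders, $x^Ly^a$ is regular too.
\end{proof}

Let $C\subset X$ be the strict transform of the closure of the image of $(x,y)$.

\begin{proposition}\label{prop-C}
The curve $C$ is birational to $\Gamma$ and is supported in $\Delta$. Its class is $H-mE$, and $C\cdot C=-n/a$.
\end{proposition}

\begin{proof}
By \eqref{eq-degrees}, $\nu(\infty)=(-b,N^2)$. For $P\neq\infty$, the regularity of $x$ and $x^Ly^a$ says that $\nu(P)$ lies in the cone spanned by $(0,1)$ and $(a,-L)$. We apply Lemma~\ref{lem-newton}. Since $\nu(\infty)$ is primitive and alone on its ray, $\delta=1$ and the Newton polygon has an edge of lattice length $1$ with this inner normal. Translate it to be the right edge of $\Delta$. All other inner normals lie in the cone above. Therefore the normal cone at the lower end of this edge contains $(0,1)$, and the one at its upper end contains $(a,-L)$. This means that the polygon lies in $\Delta$ and touches all three sides.

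The ideal of $e$ is generated by $1-xy$ and $x(1-y)$. By \eqref{eq-ideal} and Lemma~\ref{lem-regular}, it cuts out on $\Gamma$ the divisor of zeros of $z$, which has degree $\deg z=m$. So $C$ has class $H-mE$. By \eqref{eq-product} and \eqref{eq-m},
\[ C\cdot C=\frac{bc}{a}-m^2=Nc-\frac ca-m^2=m-N^2-\frac ca=-\frac na. \qedhere \]
\end{proof}

\subsection{The MDS property and the deficiency}

\begin{lemma}\label{lem-D}
There is a curve in $X$ disjoint from $C$.
\end{lemma}

\begin{proof}
The polynomial
\begin{equation}\label{eq-f}
f=\frac{(1-xy)^n-x^N(1-y)^n}{1-x}=\sum_{j=0}^n\binom nj(-y)^j\,\frac{x^j-x^N}{1-x}
\end{equation}
vanishes to order at least $N$ at $e$. Its exponents are $(N,n)$ and the pairs $(i,j)$ with $0\leq j\leq i\leq N-1$. They lie in the triangle
\[ \Delta'=\{\,j\geq0,\quad ai-Lj\geq0,\quad bi-N^2j\leq Nm\,\}. \]
Indeed, for $(N,n)$ we have $aN-Ln=1$ and $bN-N^2n=Nm$. For the others use $a>L$ and $b(N-1)\leq bN-N^2n$.

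The triangle $\Delta'$ is parallel to $\Delta$ and has base $Nm/b$. So $f$ defines a nonzero effective divisor $D$ of class $H'-NE$, and $C\cdot D=0$ by \eqref{eq-product}. On $\Gamma$ we have
\[ (1-x)f=(uz)^n-\frac{(wz)^n}{x}=z^n(u^n+v)=z^n(u-w), \]
that is, $f=z^N\neq0$. Hence $C$ is not a component of $D$, and $C\cap D=\emptyset$.
\end{proof}

\begin{lemma}\label{lem-count}
The triangle $\Delta$ contains $\frac{N(c+1)}{2}+1$ lattice points.
\end{lemma}

\begin{proof}
For $0\leq j\leq b$, the row of $\Delta$ at height $b-j$ is the interval $[m-jL/a,\ m-jN^2/b]$. With braces denoting fractional parts, the number of integers in it is
\[ 1+\frac{jc}{ab}-\Bigl\{\frac{jL}{a}\Bigr\}-\Bigl\{-\frac{jN^2}{b}\Bigr\}. \]
There are $b+1=Na$ rows. The index $j$ runs $N$ times through the residues modulo $a$, and once through the nonzero residues modulo $b$. As $\gcd(L,a)=\gcd(N,b)=1$, the total is
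\[ Na+\frac{Nc}{2}-\frac{N(a-1)}{2}-\frac{b-1}{2}=\frac{N(c+1)}{2}+1. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-special}]
By Proposition~\ref{prop-C}, $C$ is the negative curve of $X$, it is supported in $\Delta$, and its vanishing order is $m$. By Lemma~\ref{lem-D} and Cutkosky's criterion, $X$ is a MDS. By \eqref{eq-m} and Lemma~\ref{lem-count}, the deficiency is
\[ \frac{N(c+N)}{2}-\frac{N(c+1)}{2}=\frac{N(N-1)}{2}=\frac{(K-2)(K-3)}{2}>0. \qedhere \]
\end{proof}

\begin{example}
For $K=4$ the curve \eqref{eq-curve} is a nodal cubic, parametrized by $u=\lambda^2+\lambda-1$ and $v=\lambda(u-1)$. We get $w=-\lambda^3(\lambda+2)^2(\lambda-1)$ and $x=\lambda^8(\lambda+2)^5(\lambda-1)^2$, and $z$ is a polynomial of degree $9$. This is the curve of Kurano and Matsuoka in $\Bl_e\PP(8,15,43)$.
\end{example}

\section{The genus of the special curves}\label{sec-genus}

\begin{proposition}
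The curve $C$ in Theorem~\ref{thm-special} has geometric genus $\frac{(K-1)(K-4)}{2}$.
\end{proposition}

\begin{proof}
The number in the statement is $\binom{n-1}{2}-1$. The plane curve \eqref{eq-curve} is birational to $C$, has degree $n$ and is smooth at infinity. So it suffices to show that its only singularity is one node.

On the line $u=v$ the equation restricts to $u^n-nu^N+1$. This has no multiple root, since its critical values are $1$ and $1-N^N$. Away from this line we may use \eqref{eq-w}, which we write as $\Phi=wr+v^n=0$ with $r=1-u+v$. On the line $v=0$ the only multiple root of $(u-1)(u^N-1)$ is $u=1$. At $(1,0)$ the polynomials $w,r$ are local coordinates and $n\geq3$, so this point is a node.

Suppose there is a singular point with $v\neq0$ and $u\neq v$. From $\Phi_u+\Phi_v=0$ we get $v^N=u^Nr$. Hence $r\neq0$ and
\[ 0=\Phi=r(w+u^Nv)=r(u-v)(1-u^N). \]
Thus $u^N=1$, $w=-v$ and $r=v^N$. The last equality reads $v^N=v+1-u$, so $v$ is an algebraic integer. But $0=\Phi_v=w-r+nv^N=Nv^N-v$ gives $v^{N-1}=1/N$, a contradiction.
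\end{proof}

\section{Non-special negative curves}\label{sec-nonspecial}

We keep $N=K-2$ and $n=N+1$, but now set
\[ a=2N+1,\quad b=2N+3,\quad d=2N-1,\quad c=bd-2a=4N^2-5,\quad m=N^2+\lceil N/2\rceil-1. \]

\begin{theorem}[{\cite[Theorem~4.1]{Geography}}]
For $K\geq4$, let $\Delta$ be the triangle with horizontal base, slopes $s=a/d$ and $t=b/2$, and vertices
\begin{align*}
&\bigl(-\tfrac1a,0\bigr),\quad (m-N,0),\quad \bigl(m,\tfrac{Nb}{2}\bigr) &&\text{if $K$ is even,}\\
&(0,0),\quad (m-N,0),\quad \bigl(\tfrac n2+\tfrac1c\bigr)(d,a) &&\text{if $K$ is odd.}
\end{align*}
Then $X_\Delta\cong\PP(a,b,c)$, and $\Delta$ supports a negative curve with vanishing order $m$.
\end{theorem}

\begin{proof}
The normals $(-b,2)$, $(a,-d)$, $(0,1)$ generate $\ZZ^2$ and satisfy the relation with coefficients $a,b,c$. This proves the first claim.

Consider the Chebyshev polynomials $P_0=1$, $P_1=\lambda$, $P_{j+1}=\lambda P_j-P_{j-1}$. The polynomial $P_j$ has degree $j$, the parity of $j$, and the simple roots $2\cos\frac{i\pi}{j+1}$, $1\leq i\leq j$. The recurrence preserves the quantity $P_{j+1}^2-\lambda P_{j+1}P_j+P_j^2$, so $A=P_{N+1}$ and $B=P_N$ satisfy $A^2+B^2=1+\lambda AB$. In particular they are coprime. Define
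\[ q=-\frac{B^2}{A^2},\qquad \frac1x=-\lambda ABq^n,\qquad y=B^2q^N-(q+q^2+\dots+q^N). \]
These functions are even, and we view them on $\Gamma=\PP^1$ with coordinate $\lambda^2$. Since $B^2(1-q)=-q(1+\lambda AB)$, we have
\begin{equation}\label{eq-cheb}
(1-y)(1-q)=1-q^n+q^n(1+\lambda AB)=1-\frac1x.
\end{equation}
Thus $y=(x^{-1}-q)/(1-q)$, and we can read off the following orders.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|}
\hline
\text{Points $P$ of $\Gamma$} & \text{Number} & \ord_Pq & \nu(P)\\
\hline\hline
A=0,\ \lambda\neq0 & \lceil N/2\rceil & -2 & (a,-d)\\
B=0,\ \lambda\neq0 & \lfloor N/2\rfloor & 2 & (-b,2)\\
\lambda=0,\ N\text{ even} & 1 & -1 & (N,1-N)\\
\lambda=0,\ N\text{ odd} & 1 & 1 & (-N-2,1)\\
\hline
\end{array}
\]
At every other point, including $\lambda=\infty$, the definitions show that $\ord_Px=0$ and that $q,y$ have no pole. The table accounts for $m$ poles and $N$ zeros of $y$, so the remaining vectors $\nu(P)$ are multiples of $(0,1)$ adding up to $(0,m-N)$.

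The vector at $\lambda=0$ is primitive and alone on its ray. By Lemma~\ref{lem-newton}, $\delta=1$ and the Newton polygon has vertices
\begin{align*}
&(0,0),\quad (m-N,0),\quad \bigl(m,\tfrac{Nb}{2}\bigr),\quad (N-1,N) &&\text{if $N$ is even,}\\
&(0,0),\quad (m-N,0),\quad \bigl(m-1,\tfrac{(N-1)b}{2}\bigr),\quad \tfrac n2(d,a) &&\text{if $N$ is odd.}
\end{align*}
Extending the edges of slopes $0$, $s$ and $t$ gives $\Delta$.

The function $1-y$ has $m$ zeros, and by the table none of them is a pole of $q$. By \eqref{eq-cheb}, $1-x$ vanishes there to at least the same order. So the image curve has multiplicity $m$ at $e$, and its strict transform $C$ has class $H-mE$. Finally, \eqref{eq-product} gives
\[
C\cdot C=
\begin{cases}
\bigl(m-N+\frac1a\bigr)\frac{Nb}{2}-m^2=-\frac{N+1}{a} & \text{if $N$ is even,}\\[1ex]
(m-N)\bigl(\frac n2+\frac1c\bigr)a-m^2=-\frac{2N^2-N-2}{c} & \text{if $N$ is odd.}
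\end{cases}
\]
Both numbers are negative.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cutkosky}
S.~D. Cutkosky, \emph{Symbolic algebras of monomial primes}, J. Reine Angew. Math. \textbf{416} (1991), 71--89.

\bibitem{DS}
C.~D'Andrea and M.~Sombra, \emph{The Newton polygon of a rational plane curve}, arXiv:0710.1103.

\bibitem{GGK1}
J.~Gonz\'alez Anaya, J.~L. Gonz\'alez and K.~Karu, \emph{On a family of negative curves}, arXiv:1712.04635.

\bibitem{GGK3}
J.~Gonz\'alez Anaya, J.~L. Gonz\'alez and K.~Karu, \emph{Curves generating extremal rays in blowups of weighted projective planes}, arXiv:2002.07123.

\bibitem{Geography}
J.~Gonz\'alez Anaya, J.~L. Gonz\'alez and K.~Karu, \emph{The geography of negative curves}, arXiv:2104.03950.

\bibitem{Kurano}
K.~Kurano, \emph{Equations of negative curves of blow-ups of Ehrhart rings of rational convex polygons}, arXiv:2101.02448.

\bibitem{KM}
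K.~Kurano and N.~Matsuoka, \emph{On finite generation of symbolic Rees rings of space monomial curves and existence of negative curves}, arXiv:0801.3896.

\bibitem{KN}
K.~Kurano and K.~Nishida, \emph{Infinitely generated symbolic Rees rings of space monomial curves having negative curves}, arXiv:1705.09865.

\bibitem{LU}
A.~Laface and L.~Ugaglia, \emph{On intrinsic negative curves}, arXiv:2102.09034.

\end{thebibliography}

\end{document}
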